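# Volume-order large deviations for greedy animals, greedy paths and last-passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G(\ell)$ be the largest mass collected by a path or an animal of length $\ell$ in an i.i.d. or Poissonian environment of dimension $d\ge2$. We prove that $-\ell^{-d}\log\mathbb P(G(\ell)\le\zeta\ell)$ converges for every $\zeta>0$. The limit is continuous and is given by a variational formula. This answers a question of Verges for the continuous models. It also covers greedy lattice animals and self-avoiding greedy lattice paths, with no moment or regularity assumption. For directed last-passage percolation we show that the local rate is convex, and we prove a functional large deviation principle at speed $n^d$ for every weight law that is bounded below and unbounded above.

## 1. Introduction

### 1.1 The models

Fix $d\ge2$. The mass of a path or animal is the total mass of its vertices, each counted once.

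On the **lattice**, $|\cdot|$ is the $\ell^1$ norm. The masses $(X_z)_{z\in\mathbb Z^d}$ are i.i.d. with essential infimum $0$. Every law bounded below reduces to this case by a shift. We define $G(\ell)$ as the largest mass of

- **(LA)** a connected set of $\lfloor\ell\rfloor+1$ sites containing $0$, or
- **(LP)** a self-avoiding path of $\lfloor\ell\rfloor$ steps from $0$.

The length of a lattice animal is its number of sites minus one.

In the **continuum**, $|\cdot|$ is the Euclidean norm. Points and masses form a Poisson process of intensity $\mathrm{Leb}\otimes\nu$ on $\mathbb R^d\times(0,\infty)$, where $\int_0^1\nu([t,\infty))^{1/d}dt<\infty$. Following [V1], $G(\ell)$ is

- **(CP)** the largest mass of a polygonal path from $0$ of length at most $\ell$, or
- **(CA)** the largest reward of a finite connected graph $\xi$ with vertices in $\mathbb R^d$ and $\operatorname{dist}(0,\xi)+\operatorname{length}(\xi)\le\ell$.

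Distances are measured to the vertex set. The *reward* is the mass minus a penalty $q\in[0,\infty]$ for each vertex that is not a Poisson point. The empty object is allowed and has reward $0$. When $\nu$ is infinite the penalty has no effect [V1, §4.3], and we take $q=0$. In the other three models $q=0$.

### 1.2 Previous results

Cox, Gandolfi, Griffin and Kesten introduced the lattice models and proved a law of large numbers [CGGK, GK]. Put $\mathsf M=\int_0^\infty\mathbb P(X_0>t)^{1/d}dt$ on the lattice and $\mathsf M=\int_0^\infty\nu([t,\infty))^{1/d}dt$ in the continuum. If $\mathsf M<\infty$, then
$$G(\ell)/\ell\to\mathbf G\le C\mathsf M\ \text{ a.s.},\qquad\text{and in the continuum }\ \mathbb E\,G(\ell)\le C\mathsf M\ell\ \text{ for all }\ell. \tag{1}$$
See Martin [M], Gouéré and Marchand [GM], and [V1, Theorem 1.4]. The sharp condition for linear growth on the lattice was found by Baslingker, Spivak and Virág [BSV].

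For the continuous models, Verges obtained the upper-tail rate function at speed $\ell$ under an exponential moment condition. For the lower tail he proved that, if $\mathsf M<\infty$ and $\zeta<\mathbf G$,
$$\liminf_{\ell\to\infty}-\ell^{-d}\log\mathbb P(G(\ell)\le\zeta\ell)>0 \tag{2}$$
[V1, Theorem 1.5]. He asked whether the limit exists, and pointed out that an object playing the role of the first-passage metric was missing [V1, §1.5].

In first-passage percolation, the analogous question of Kesten was answered by Basu, Ganguly and Sly [BGS] for bounded weights with a continuous density. They remark that their proof adapts to last-passage percolation with bounded weights. Verges [V2] treated all bounded laws and the whole first-passage metric.

In last-passage percolation, explicit one-point rate functions are known for solvable planar models [DZ, J]. For exponential weights in the plane, equivalently TASEP, Olla and Tsai [OT] proved functional upper and lower bounds at speed $n^2$ that do not match.

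### 1.3 Results

A *move* is a triple $(x,y,s)$ with $x,y\in\mathbb R^d$ and *budget* $s\ge|x-y|$. A configuration $\omega$ is the set of points of positive mass, together with their masses. In the path models, $W_\omega(x,y,s)$ is the largest mass of a path $\gamma=(z_0,\dots,z_k)$ of the model with
$$|x-z_0|+\operatorname{length}(\gamma)+|z_k-y|\le s.$$
In the animal models, it is the largest reward of an animal with $\operatorname{dist}(x,\xi)+\operatorname{length}(\xi)+\operatorname{dist}(y,\xi)\le s$. The empty object is allowed.

Let $B$ be the closed unit ball. Let $\mathcal C$ be the set of continuous, concave, even functions $g:B\to[0,\infty)$, with the uniform norm. One should read $g(v)$ as the mass per unit length available at velocity $v$. Write $g[s,v]=s\,g(v/s)$, with $g[0,0]=0$.

For $L\in\mathbb N$ let $Q_L=[0,L)^d$, and let $E_L(g,\varepsilon)$ be the event
$$W_{\omega\cap Q_L}(x,y,s)\le g[s,y-x]+\varepsilon L\quad\text{for all moves with }s\le L .$$
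Define the local cost $\sigma$ by
$$f_L(g,\varepsilon)=-L^{-d}\log\mathbb P(E_L(g,\varepsilon)),\qquad \sigma(g)=\sup_{\varepsilon>0}\limsup_{L\to\infty}f_L(g,\varepsilon). \tag{3}$$
A *profile* is a continuous map $x\mapsto g_x$ from $B$ to $\mathcal C$. Its *value* is
$$\operatorname{val}(g)=\sup\Big\{\int_0^1g_{\gamma(t)}(\dot\gamma(t))\,dt:\ \gamma(0)=0,\ \gamma\text{ is 1-Lipschitz}\Big\}.$$

**Theorem 1.** *In each of the four models and for every $\zeta>0$,*
$$\lim_{\ell\to\infty}-\frac1{\ell^d}\log\mathbb P\big(G(\ell)\le\zeta\ell\big)=I(\zeta):=\inf\Big\{\int_B\sigma(g_x)\,dx:\ \operatorname{val}(g)\le\zeta\Big\}.$$
*The function $I$ is finite and continuous on $(0,\infty)$. If $\mathsf M<\infty$, then $I(\zeta)>0$ if and only if $\zeta<\mathbf G$.*

For the lattice masses and $x\le y$ in $\mathbb Z^d$, let $T(x,y)$ be the largest mass of a directed path from $x$ to $y$, endpoints included. For $p\in[0,\infty)^d$, let $E_L(p,\varepsilon)$ be the event that
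$$T(x,y)\le p\cdot(y-x)+\varepsilon L\quad\text{for all sites }x\le y\text{ in }Q_L.$$
Define $\Sigma(p)$ from these events as in (3).

Fix $v\in(0,\infty)^d$ and put $U=\prod_i[0,v_i]$. Let $\mathcal M$ be the space of coordinatewise nondecreasing functions $U\to[0,\infty]$, modulo null sets, with the topology of convergence in measure. It is compact and metrizable. Real-valued monotone functions are differentiable almost everywhere [CC], so we may set
$$\mathcal I(u)=\int_{\{u<\infty\}}\Sigma(\nabla u(x))\,dx,\qquad u_n(x)=\frac1nT(0,\lfloor nx\rfloor).$$

**Theorem 2.**

1. *The function $\Sigma$ is convex.*
2. *For every $\zeta>0$,*
$$\lim_{n\to\infty}-n^{-d}\log\mathbb P\big(T(0,\lfloor nv\rfloor)\le\zeta n\big)=\inf\{\mathcal I(u):u\le\zeta\}.$$
*This is a finite convex function of $\zeta$.*
3. *If $X_0$ is unbounded, then $(u_n)$ satisfies the large deviation principle in $\mathcal M$ at speed $n^d$ with rate function $\mathcal I$.*

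For exponential weights and $d=2$, part 3 gives matching bounds for TASEP from the step initial condition, in passage-time coordinates. We do not compute $\sigma$ or $\Sigma$ in closed form.

### 1.4 The method

Tiles separated by corridors, and a local cost found by differentiation, come from [BGS, V2]. Those arguments rest on the triangle inequality. The greedy models have no such inequality, since two concatenated paths may collect the same mass.

The main new step, Proposition 7, shows that after erasing a negligible volume, *any* configuration allows moves to be concatenated at negligible loss. We can then define a Bellman function of position and remaining length. Its derivatives give the profile, which replaces the first-passage metric.

## 2. The local cost

Constants $C$ depend only on $d$ unless stated otherwise. A *cell* is a cube $z+[0,1)^d$ with $z\in\mathbb Z^d$. A *tile* is an integer translate of some $Q_L$. A *chain* is a sequence of moves, each starting where the previous one ends.

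The quantity $W_\omega(x,y,s)$ is increasing in $\omega$ and symmetric in $x,y$. It depends only on $\omega\cap(x+sB)$, and it vanishes if that set is empty. Also,
$$W(x',y',s')\ge W(x,y,s)\quad\text{if }s'\ge s+|x-x'|+|y-y'|. \tag{4}$$
By (4), countably many moves determine $E_L(g,\varepsilon)$. Its probability is upper semicontinuous in $g$, so the costs integrated below are Borel functions.

### 2.1 Small masses

Let $\omega^\eta$ be $\omega$ with all points of mass at most $\eta$ deleted. When $\nu$ is finite, set $\omega^\eta=\omega$ instead. A cell is empty in $\omega^\eta$ with some probability $p_\eta>0$.

**Lemma 3.** *For each $\varepsilon>0$ there is $\eta>0$ such that, for all $L,\ell\ge1$ and all $g,\varepsilon',t$,*
$$\mathbb P(\omega\in E_L(g,\varepsilon'+\varepsilon))\ge\tfrac12\mathbb P(\omega^\eta\in E_L(g,\varepsilon')),$$
$$\mathbb P(G_\omega(\ell)\le t+\varepsilon\ell)\ge\tfrac12\mathbb P(G_{\omega^\eta}(\ell)\le t).$$

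*Proof.* It suffices that, given $\omega^\eta$, the following holds with probability at least $1/2$: every animal of length at most $L$ with a vertex in $[-L,L]^d$ carries deleted mass at most $\varepsilon L$.

On the lattice this is deterministic for $\eta=\varepsilon/2$. For finite $\nu$ nothing is deleted. For infinite $\nu$, the deleted points form an independent Poisson process whose integral $\mathsf M$ tends to $0$ with $\eta$. Join the animal to the origin, and apply (1) and Markov's inequality. ∎

### 2.2 From short moves to long ones

Put $q'=q$ if $q<\infty$, and $q'=0$ otherwise. For a profile $g$, let $\operatorname{osc}(h)=\sup_{|x-y|\le h}\|g_x-g_y\|_\infty$.

**Lemma 4.** *Let $r,\delta>0$ with $\delta r\ge q'$.*

*(a) Let $g\in\mathcal C$, and suppose $W(x,y,s)\le g[s,y-x]+\delta r$ whenever $s\le r$. If $N\ge r$, then $W(x,y,s)\le g[s,y-x]+6\delta N$ whenever $s\le N$.*

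*(b) Let $g$ be a profile and $\ell\ge r$. Suppose $W(x,y,s)\le g_{x/\ell}[s,y-x]+\delta r$ whenever $s\le r$ and $x\in\ell B$. Then $G(\ell)\le\ell(\operatorname{val}(g)+\operatorname{osc}(r/\ell)+6\delta)$.*

*Proof.* In (b) write $N=\ell$. Take an optimal object, and replace an animal by a spanning tree. Attach the segments joining it to $x$ and $y$ in (a), or to $0$ in (b). This gives an abstract metric tree of length at most $N$.

A metric tree longer than $r$ splits at a point into two subtrees, one of length in $[r/2,r]$. To see this, root it, take a lowest point with length at least $r/2$ below it, and collect branches there. Repeating, we obtain at most $3N/r$ pieces, of lengths $s_i\le r$.

The total reward is at most the sum of the rewards of the pieces, plus $q'$ per piece for penalties counted more than once. The additive errors therefore total at most $(3N/r)(\delta r+q')\le6\delta N$.

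Fix a vertex or attached endpoint $z$. Call the arc from the starting point to $z$ the *spine*. A piece that meets the spine in a nontrivial arc from $a$ to $a'$ has reward at most $W(a,a',s_i)$, and these moves form a chain ending at $z$. Any other piece either has no vertex, or has reward at most $W(a,a,s_i)$ for one of its vertices $a$. For paths we take $z$ to be the far end, so there are no other pieces.

For (a), take $z=y$ and use that $g[\cdot,\cdot]$ is nonnegative and superadditive.

For (b) with animals, let $z$ be a vertex maximizing $g_{z/\ell}(0)$. For both paths and animals, consider the curve that runs through each chord $[a/\ell,a'/\ell]$ of the spine in time $s_i/\ell$, and then rests at $z/\ell$ until time $1$. The moving part accounts for the spine pieces, up to $\operatorname{osc}(r/\ell)$ per unit time. The resting part accounts for the other pieces. ∎

### 2.3 Properties of $\sigma$

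Write $\sigma_\varepsilon(g)=\liminf_Lf_L(g,\varepsilon)$.

**Lemma 5.**

*(a) $\sigma_\varepsilon(g)\uparrow\sigma(g)$ as $\varepsilon\downarrow0$.*

*(b) $\sigma$ is nonincreasing and invariant under coordinate reflections, and $\sigma(g\wedge g')\le\sigma(g)+\sigma(g')$.*

*(c) $\sigma(a)<\infty$ for every constant $a>0$.*

*Proof.* (a) Fix $\varepsilon$, take $\eta$ from Lemma 3, and let $6\delta\le\varepsilon$. For large $L$, put $r=\delta L$. Pack $Q_N$ with a periodic array of tiles of side $L$, separated by corridors of width $\lceil3r\rceil$. Require that $\omega^\eta$ satisfy the translate of $E_L(g,\delta^2)$ in each tile, and be empty in the rest of $Q_N$.

A move of budget at most $r$ sees at most one tile. So Lemma 4(a), applied to $\omega^\eta\cap Q_N$, gives $\omega^\eta\in E_N(g,\varepsilon)$. By independence and Lemma 3,
$$\limsup_Nf_N(g,2\varepsilon)\le f_L(g,\delta^2)+C\delta\log(1/p_\eta).$$
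Take the lower limit in $L$, then let $\delta\to0$, and finally let $\varepsilon\to0$.

(b) The inequality is Harris's inequality for decreasing events; see [LP, Theorem 20.4] for Poisson processes. The other claims are immediate.

(c) On the lattice, require $X_z\le a$ on $Q_L$. For finite $\nu$, require $Q_L$ to be empty.

For infinite $\nu$, use (1) to choose $\eta$ so that, for each $x$ and $s$, the following event has probability at least $1/2$: all animals through $x$ of length at most $s$ carry deleted mass at most $as$. Intersect these events over $x$ in a $\delta L$-net of $Q_L$ and over $s\in\delta L\mathbb N$ with $s\le2L$. By Harris's inequality, the intersection has probability bounded below uniformly in $L$. For small $\delta$, together with the independent event $\omega^\eta\cap Q_L=\emptyset$, it implies $E_L(a,2a\delta)$. Hence $\sigma(a)\le\log(1/p_\eta)$. ∎

In particular $I$ is finite on $(0,\infty)$. It is clearly nonincreasing.

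## 3. The lower bound on the probability

**Proposition 6.** $\ \limsup_\ell-\ell^{-d}\log\mathbb P(G(\ell)\le\zeta\ell)\le I(\zeta-)$.

*Proof.* Let $g$ be a profile with $\operatorname{val}(g)+2\varepsilon<\zeta$, and take $\eta$ from Lemma 3. Fix small $h,\delta>0$. Averaging over shifts gives a point $z$ such that $\mathcal X=(z+h\mathbb Z^d)\cap B$ satisfies
$$h^d\sum_{x\in\mathcal X}\sigma(g_x)\le\int_B\sigma(g_x)\,dx.$$

Put $L=\lfloor(1-4\delta)h\ell\rfloor$ and $r=\delta L$. For each $x\in\mathcal X$, place a tile of side $L$ in the middle of $\ell(x+[0,h)^d)$. For large $\ell$ these tiles are more than $2r$ apart. Require that $\omega^\eta$ satisfy $E_L(g_x,\delta^2)$ in the tile of $x$, and be empty in all other cells meeting $\ell B$. This has probability at least
$$\exp\Big(-\ell^d\Big[\int_B\sigma(g_x)\,dx+C(\delta+h)\log(1/p_\eta)+o(1)\Big]\Big).$$

On this event, Lemma 4(b) applies to $\omega^\eta\cap\ell B$ with the profile $g+\operatorname{osc}(Ch)$. So $G_{\omega^\eta}(\ell)\le(\operatorname{val}(g)+\varepsilon)\ell$ if $h$ and $\delta$ are small. Apply Lemma 3 and let $h,\delta\to0$. ∎

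## 4. Restoring concatenation

**Proposition 7.** *Fix $b,\theta>0$ and $J\in\mathbb N$. The following holds for all large $\ell$. Let $\omega$ have mass at most $b$ in each cell, and finitely many points in each cell. Let $\mathcal E$ be a set of at most $J$ moves. Then one can empty at most $\theta\ell^d$ cells so that the resulting configuration $\omega'$ satisfies*
$$\sum_{i=1}^kW_{\omega'}(\mu_i)\le G_\omega(\ell)+\theta\ell$$
*for every chain $\mu_1,\dots,\mu_k$ in $\mathcal E$ that starts at $0$, has $k\le J$, and has total budget at most $\ell$. Repetitions are allowed.*

We may discard the moves $(x,y,s)$ with $|x|+s>\ell$, since they occur in no such chain.

### 4.1 Proof for (LA), (CP) and (CA)

Fix a large integer $M$, and treat each $\mu\in\mathcal E$ separately. Start from $\omega_0=\omega$. For $j=1,\dots,M$, let $\xi_j(\mu)$ be optimal for $\mu$ in $\omega_{j-1}$. Let $\alpha_j(\mu)$ be the set of points of $\omega_{j-1}$ that it collects, and put $\omega_j=\omega_{j-1}\setminus\alpha_j(\mu)$.

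For fixed $\mu$, the sets $\alpha_j(\mu)$ are disjoint. Each meets at most $C\ell$ cells, and so has mass at most $Cb\ell$. Obtain $\omega'$ by emptying every cell that meets some $\alpha_j(\mu)$. At most $CJM\ell=o(\ell^d)$ cells are emptied. By monotonicity, for **every** $j$,
$$W_{\omega'}(\mu)\le\operatorname{mass}(\alpha_j(\mu))-q\,\#\big(\xi_j(\mu)\setminus\alpha_j(\mu)\big). \tag{5}$$

Given a chain, choose $j_1,\dots,j_k$ independently and uniformly in $\{1,\dots,M\}$. For $i\ne i'$, disjointness shows that the expected mass of $\alpha_{j_i}(\mu_i)\cap\alpha_{j_{i'}}(\mu_{i'})$ is at most $Cb\ell/M$. So for some choice these overlaps total at most $CJ^2b\ell/M$. This is at most $\theta\ell$ if $M$ is large.

Join the successive nonempty objects $\xi_{j_i}(\mu_i)$ by edges in the continuum, or by shortest paths on the lattice. By the triangle inequality the result is admissible for $G(\ell)$, after adding sites in (LA). No penalized vertex is added. Its reward in $\omega$ is at least the sum of the right sides of (5), minus the overlaps. ∎

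### 4.2 Proof for (LP)

Here the concatenation must also be made self-avoiding. It suffices to prove the claim for small $\theta$, with both errors multiplied by $C(1+b)$. We choose $M$ large, then $\beta>0$ small, and put $D=\lfloor\beta\ell\rfloor$.

The hyperplanes $\{z_i\in D\mathbb Z\}$ cut space into open *blocks*. The *depth* of a site is its distance to these hyperplanes. The *core* of a block is its set of sites of depth at least $2\theta D$.

**Step 1: erasing.** First empty the at most $C\theta\ell^d$ sites of $\ell B$ outside the cores. Then, separately for each $\mu$, choose optimal paths $\gamma_1(\mu),\dots,\gamma_M(\mu)$ in succession. Each path *claims* the blocks it meets that its predecessors have not claimed. Those blocks are emptied before the next path is chosen.

Let $\omega'$ be the result of all these erasures. A path meets at most $C/\beta$ blocks, so the claimed blocks contain at most $CJM\beta^{d-1}\ell^d\le\theta\ell^d$ sites. For every $j$, the value $W_{\omega'}(\mu)$ is at most the mass of $\gamma_j(\mu)$ in the cores of the blocks it claims.

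**Step 2: freeing the endpoints.** We use Pósa's rotation [P]. Given a self-avoiding path $(z_0,\dots,z_n)$, let $w=z_n+e_1$.

- If $w$ is not on the path, append it.
- If $w=z_{n-1}$, delete $z_n$.
- If $w=z_i$ with $i<n-1$, pass to $(z_0,\dots,z_i,z_n,z_{n-1},\dots,z_{i+1})$.

In the last case the new endpoint is a neighbour of $w$ other than $z_n$. So in every case the first coordinate of the endpoint increases by $1$ or $2$, and the endpoint moves by at most $2$. The path stays self-avoiding, $z_0$ is fixed, and the vertex set changes by at most one site.

Apply at most $D$ such operations at each end of each nonempty $\gamma_j(\mu)$. This gives a self-avoiding path $\gamma_j'(\mu)$ whose endpoints have depth at most $1$.

**Step 3: a walk that is self-avoiding near the mass.** Given a chain, choose independent uniform indices $j_i$. Write $\gamma^i=\gamma_{j_i}(\mu_i)$ and $\tilde\gamma^i=\gamma'_{j_i}(\mu_i)$. Join $0,\tilde\gamma^1,\dots,\tilde\gamma^k$ in order, omitting empty paths, by walks of depth at most $1$. Since the norm is $\ell^1$, the total length can be kept below $\ell+CJD$.

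Call a block *bad for $i$* if it is claimed by some $\gamma^{i'}$ with $i'\ne i$. Given $j_i$, each block is bad for $i$ with probability at most $J/M$.

The path $\tilde\gamma^i$ makes at most $C\ell/(\theta D)$ excursions from depth $1$ that reach depth $\theta D$. Replace each one that lies in a block bad for $i$ by a walk of depth at most $1$ and length at most $CD$. The expected added length is at most $CJ^2\ell/(\theta M)$. The expected mass of $\gamma^i$ in blocks bad for $i$, summed over $i$, is at most $CJ^2b\ell/M$. For large $M$ we can fix the indices so that both quantities are at most $\theta\ell$.

Call a block *kept* if exactly one of $\gamma^1,\dots,\gamma^k$ claims it. For small $\beta$ we now have a walk $\Gamma$ from $0$, ending at depth at most $1$, with three properties:

- its length is at most $(1+2\theta)\ell$;
- in kept blocks, it visits no site of depth at least $\theta D$ twice;
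- its mass in the cores of kept blocks is at least $\sum_iW_{\omega'}(\mu_i)-2\theta\ell$.

**Step 4: untangling.** In this step, "bounded" and $O(1)$ mean bounded independently of $\ell$.

Choose an integer $h\in(\theta D+1,2\theta D]$ such that $\Gamma$ makes at most $K=\lceil C/(\theta\beta)\rceil$ steps between depths $h-1$ and $h$. The sites of depth at least $h$ in a kept block form a *kept cube*. The walk $\Gamma$ consists of disjoint self-avoiding strands in kept cubes and at most $K+1$ *connectors* outside them. We retain the strands and replace the connectors.

*Separating the ends of the strands.* Prolong each edge by which $\Gamma$ enters or leaves a kept cube outward by a large bounded distance. This separates the ends belonging to different faces.

Consider a face with outward normal $e_1$, say. Order its ends by decreasing second coordinate. Let the $j$-th end make $j$ steps in direction $e_1$, then $(K-j)A$ steps in direction $e_2$, and then $K+1-j$ steps in direction $e_1$. Here $A$ is a large constant. These extensions are disjoint, and their tips are at least $A$ apart.

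A further bounded extension brings each tip to a point of $4\mathbb Z^d$. We choose these points so that, for each $i$, all their $i$-th coordinates are distinct and nonzero. From each tip draw an outward normal ray of length $H=\beta'\ell$, where $\beta'>0$ is chosen last and is small. The rays are disjoint.

*Moving the connectors away.* Let $\psi:\mathbb R\to\mathbb R$ be the piecewise linear map that commutes with translation by $D$ and sends $0,h,D-h,D$ to $0,h-H,D-h+H,D$. Apply it to every coordinate of the connectors. The resulting curves stay at sup-distance at least $H$ from the kept cubes. Their lengths grow by a factor at most $1+4H/D$.

Join their ends to the ends of the corresponding rays by segments of length at most $CH$. These segments also stay at distance at least $H$ from the kept cubes. For small $\beta'$, the total added length is at most $\theta\ell$.

*General position.* Sample each curve at spacing $H/(10d)$, and replace it by a staircase through the samples, whose segments cycle through the coordinate directions. A first or last segment that adjoins a strand runs along the corresponding ray. Staircase approximation does not increase $\ell^1$ length, and there are boundedly many segments. If necessary, prolong the last staircase near its free end by boundedly many segments of length about $H/(10d)$, until the whole walk has length at least $(1+\theta)\ell$.

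Now move the corners by $O(1)$ into $4\mathbb Z^d$, keeping the tips and the origin fixed. Do this so that, for each $i$, all values given to the $i$-th coordinate are distinct. A value is given either at the start of a staircase or by a segment in direction $i$. Away from the rays, the staircases stay at distance at least $H/2$ from the kept cubes.

Segments sharing a constant coordinate now belong to a run of at most $d-1$ consecutive segments in distinct directions. Such a run is self-avoiding. Two intersecting axis-parallel segments share a constant coordinate unless $d=2$ and they are perpendicular. So for $d\ge3$ the whole walk is self-avoiding. For $d=2$, its only double points are transversal crossings at points of $4\mathbb Z^2$, far from the kept cubes.

*Removing the crossings.* At a crossing $z$, reverse the loop between the two visits. Both visits then turn at $z$. Reroute one of them through the diagonal site $z\pm e_1\pm e_2$ inside its turn. This site is unused because its coordinates are odd. The length is unchanged, and the other crossings remain transversal. Remove all crossings in this way.

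We obtain a self-avoiding path from $0$ that contains every strand and has length between $\ell$ and $(1+C\theta)\ell$. Keeping its first $\lfloor\ell\rfloor$ steps loses mass at most $Cb\theta\ell$. ∎

## 5. The upper bound on the probability

**Proposition 8.** $\ \liminf_\ell-\ell^{-d}\log\mathbb P(G(\ell)\le\zeta\ell)\ge I(\zeta+)$.

Fix $\varepsilon\in(0,1/4)$, and put $\lambda=1+4\varepsilon$ and $\zeta'=\lambda\zeta+\varepsilon$. Let $\Lambda=\Lambda(\varepsilon,\zeta)$ be large. Let $\mathcal U$ be the set of functions $u:\mathbb R\times\mathbb R^d\to[0,\zeta']$ such that $u$ and $\partial_tu$ are $\Lambda$-Lipschitz and
$$u(t+s,y)\ge u(t,x)\quad\text{whenever }s\ge|y-x|. \tag{6}$$
The set $\mathcal U$ is compact for locally uniform convergence.

A configuration is *$(u,\rho)$-dominated* if
$$\ell^{-1}W(\ell x,\ell y,\ell s)\le u(t+s,y)-u(t,x)+\rho \tag{7}$$
for every move $(x,y,s)$ and every $t$ with $t\ge|x|-\varepsilon$ and $t+s\le1+\varepsilon$. This depends only on the configuration in $2\ell B$. Let $\mathcal D_\ell(u,\rho)$ be the event that $\omega^\rho$ becomes $(u,\rho)$-dominated after emptying at most $\rho\ell^d$ cells.

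**Lemma 9.** *Fix $\rho,A>0$. For large $\ell$, outside an event of probability at most $e^{-A\ell^d}$, the inequality $G(\lambda\ell)\le\zeta\lambda\ell$ implies $\mathcal D_\ell(u,\rho)$ for some $u\in\mathcal U$.*

*Proof.* Let $\pi_b$ be the probability that a cell has $\omega^\rho$-mass greater than $b$. Then $\pi_b\to0$ as $b\to\infty$. The probability that more than $\rho\ell^d/2$ such cells meet $2\ell B$ is at most $2^{C\ell^d}\pi_b^{\rho\ell^d/2}$. This is at most $e^{-A\ell^d}$ for large $b$. Outside this event, restrict $\omega^\rho$ to $2\ell B$ and empty those cells.

Fix a small $h>0$. A *grid move* has endpoints in $h\mathbb Z^d\cap2B$ and budget in $\{h,2h,\dots\}\cap(0,\lambda]$. Apply Proposition 7, at length $\lambda\ell$, to the grid moves scaled by $\ell$. After emptying at most $\rho\ell^d/2$ further cells, we get a configuration $\omega'$ with
$$\ell^{-1}\sum_iW_{\omega'}(\ell\mu_i)\le\zeta' \tag{8}$$
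for every chain of grid moves from $0$ with total budget $S\le\lambda$.

For $t\ge|x|$, let $u_0(t,x)$ be the maximum of the left side of (8) over those chains whose endpoint $z$ satisfies $S+|x-z|\le t$. The empty chain is allowed. For $t<|x|$, put $u_0(t,x)=0$. Then $0\le u_0\le\zeta'$, and $u_0$ satisfies (6).

Let $(x,y,s)$ be a move, with $t\ge|x|$ and $t+s\le1+3\varepsilon$. Take an optimal chain for $(t,x)$, ending at $z$. Append the grid move from $z$ to a grid point $y'$ nearest to $y$, with the least budget exceeding $|z-x|+s+|y-y'|$. By (4), if $Ch\le\varepsilon$,
$$\ell^{-1}W_{\omega'}(\ell x,\ell y,\ell s)\le u_0(t+s+Ch,y)-u_0(t,x). \tag{9}$$

Fix a smooth probability density $\phi$ supported in $[\varepsilon,2\varepsilon]$, and set
$$u(t,x)=\int u_0(t+\tau,x)\,\phi(\tau)\,d\tau.$$
By (6), with $a=|x-y|$,
$$\int|u_0(t,x)-u_0(t,y)|\,dt\le\int\big(u_0(t+a,x)-u_0(t-a,x)\big)\,dt\le2\zeta'a.$$
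So $u$ and $\partial_tu$ are Lipschitz in both variables, with a constant depending only on $\phi$ and $\zeta'$. We take this constant as $\Lambda$. Then $u\in\mathcal U$. Averaging (9) gives (7) once $C\Lambda h\le\rho$. ∎

Let $u\in\mathcal U$. By Rademacher's theorem, for almost every $x$ the function $u(t,\cdot)$ is differentiable at $x$ for all rational $t$. Call such a point $x$ *regular*. The function $u(t,\cdot)-u(t',\cdot)$ is $\Lambda|t-t'|$-Lipschitz, and $\partial_tu$ is Lipschitz. Hence, at a regular point and uniformly in $t\in[0,1]$,
$$u(t+s,x+y)=u(t,x)+s\,\partial_tu(t,x)+y\cdot\nabla u(t,x)+o(|s|+|y|). \tag{10}$$
For regular $x\in B$, define
$$g^u_x(v)=\min_{|x|\le t\le1}\big(\partial_tu(t,x)-|v\cdot\nabla u(t,x)|\big).$$
This is nonnegative by (6), so $g_x^u\in\mathcal C$.

**Lemma 10.** *For every $u\in\mathcal U$,*
$$\lim_{\rho\downarrow0}\liminf_\ell-\ell^{-d}\log\mathbb P(\mathcal D_\ell(u,\rho))\ \ge\ \int_B\sigma(g_x^u)\,dx\ \ge\ I(\zeta'+\varepsilon).$$

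*Proof. First inequality.* Fix $\kappa>0$, and take $\eta$ from Lemma 3 for $\kappa$. Let $B_h$ be the set of regular $x\in B$ for which the remainder in (10) is at most $\kappa h/4$ whenever $t\in[0,1]$ and $|s|+|y|\le(d+3)h$. Each regular $x\in B$ lies in $B_h$ for all small $h$.

Take $h$ with $(d+3)h\le\varepsilon$, a shift $z$, and $\rho\le\min(\eta,\kappa h/4)$. For each $x\in\mathcal X=(z+h\mathbb Z^d)\cap B_h$, place a tile of side $L=\lfloor h\ell\rfloor-1$ in $\ell(x+[0,h)^d)$.

Suppose a configuration is $(u,\rho)$-dominated. If a move $(\ell y,\ell y',\ell s)$ with $s\le h$ sees the tile of $x$, then $y$ and $y'$ are within $(d+2)h$ of $x$. Apply (7) and (10) to this move and to its reverse, for every $t\in[|x|,1]$. This gives
$$\ell^{-1}W(\ell y,\ell y',\ell s)\le g_x^u[s,y'-y]+\tfrac34\kappa h.$$
So for large $\ell$, the event $E_L(g_x^u,\kappa)$ holds in the tile of $x$.

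For a fixed set $Z$ of cells, emptying $Z$ in $\omega^\eta$ gives the law of $\omega^\eta$ conditioned to be empty on $Z$. Since $\omega^\eta\subset\omega^\rho$, independence and Lemma 3 yield
$$\mathbb P(\mathcal D_\ell(u,\rho))\le\sum_Zp_\eta^{-|Z|}\prod_{x\in\mathcal X}2\,\mathbb P\big(E_L(g_x^u,2\kappa)\big).$$
Here $Z$ ranges over sets of at most $\rho\ell^d$ cells meeting $2\ell B$. Thus $\sum_Zp_\eta^{-|Z|}\le e^{c(\rho)\ell^d}$, where $c(\rho)\to0$ as $\rho\to0$.

The left side of the lemma is therefore at least $h^d\sum_{x\in\mathcal X}\sigma_{2\kappa}(g^u_x)$. Averaging over $z$ turns this into $\int_{B_h}\sigma_{2\kappa}(g_x^u)\,dx$. Let $h\to0$, using Fatou's lemma. Then let $\kappa\to0$, using Lemma 5(a).

*Second inequality.* Mollify $u$ in space at scale $1/j$. This gives $C^1$ functions $u_j\in\mathcal U$, and each $g^{u_j}$ is a profile. A 1-Lipschitz curve from $0$ satisfies $|\gamma(t)|\le t$, so
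$$g^{u_j}_{\gamma(t)}(\dot\gamma(t))\le\frac d{dt}u_j(t,\gamma(t))\quad\text{for a.e. }t\in[0,1].$$
Hence $\operatorname{val}(g^{u_j}+\varepsilon)\le\zeta'+\varepsilon$.

By (10), at each regular $x$ the derivatives of $u_j$ converge to those of $u$, uniformly in $t\in[0,1]$. So $g_x^{u_j}+\varepsilon\ge g_x^u$ for large $j$. Moreover $\sigma(g_x^{u_j}+\varepsilon)\le\sigma(\varepsilon)<\infty$. The reverse Fatou lemma gives
$$I(\zeta'+\varepsilon)\le\limsup_j\int_B\sigma(g_x^{u_j}+\varepsilon)\,dx\le\int_B\sigma(g_x^u)\,dx.\qquad∎$$

*Proof of Proposition 8.* For each $u\in\mathcal U$, choose $\rho_u>0$ with
$$\liminf_\ell-\ell^{-d}\log\mathbb P(\mathcal D_\ell(u,\rho_u))\ge I(\zeta'+\varepsilon)-\varepsilon.$$
Cover $\mathcal U$ by finitely many balls with centres $u$ and radii $\rho_u/4$, for the uniform norm on $[-1,2]\times2B$. Let $\rho$ be the least of the corresponding numbers $\rho_u/2$. If $u'$ lies in the ball centred at $u$, then $\mathcal D_\ell(u',\rho)\subset\mathcal D_\ell(u,\rho_u)$.

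Lemma 9, with $A$ large, and a union bound give
$$\lambda^d\liminf_\ell-\ell^{-d}\log\mathbb P(G(\ell)\le\zeta\ell)\ge I(\zeta'+\varepsilon)-\varepsilon.$$
Let $\varepsilon\to0$. ∎

## 6. Completion of the proof of Theorem 1

### 6.1 Continuity

We show that $I(\zeta-)\le I(\zeta+)$. Together with Propositions 6 and 8, this proves both the limit formula and continuity.

Call $\int g_\gamma(\dot\gamma)$ the *gain* of a curve $\gamma$. For any profile $g$,
$$\text{a 1-Lipschitz curve from }0\text{ of duration }t\le1\text{ gains at most }t\operatorname{val}(g). \tag{11}$$
Indeed, $g_x(v)\le g_x(0)$, since $g_x$ is even and concave. So at some point $x$ of the curve, $g_x(0)$ is at least the average rate of gain. Inserting a pause of length $1-t$ at that point proves (11).

Choose profiles $g^j$ with $\operatorname{val}(g^j)\le\zeta_j:=\zeta+1/j$, such that $F_j(x)=\sigma(g^j_x)$ satisfies $\int_BF_j\to I(\zeta+)$. For $a>0$ and large $j$, the profile $g^j+a$ has value at most $\zeta+2a$. Its cost is at most $\int_B\min(F_j,\sigma(a))$.

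For $k\in(0,1)$, let $Y=\{x:\min_i|x_i|\le k\}$. The preceding observation gives
$$\limsup_j\int_{Y\cap B}F_j\le I(\zeta+)-I(\zeta+2a)+Ck\,\sigma(a)=:\Delta(a,k). \tag{12}$$

We now stretch the profile near the coordinate hyperplanes. Let $\pi:\mathbb R^d\to\mathbb R^d$ act on each coordinate by the continuous odd map with slope $1/2$ on $[-k,k]$ and slope $1$ elsewhere. Put $R=1+k/2$. Then $\pi$ is 1-Lipschitz, and $\pi(RB)\subset B$.

For $g\in\mathcal C$, let $\hat g$ be the minimum of its $2^d$ coordinate reflections. By concavity, $\hat g(v)\le g(w)$ whenever $|w_i|\le|v_i|$ for all $i$. For $x\in RB$, set
$$\tilde g_x=\begin{cases}g^j_{\pi(x)},&x\notin Y,\\ \hat g^j_{\pi(x)}\wedge(\zeta/4),&x\in Y.\end{cases}$$
By Lemma 5(b) and a change of variables,
$$\int_{RB}\sigma(\tilde g_x)\,dx\le\int_BF_j+4^d\int_{Y\cap B}F_j+Ck\,\sigma(\zeta/4). \tag{13}$$

Let $\gamma:[0,R]\to\mathbb R^d$ be 1-Lipschitz with $\gamma(0)=0$. At almost every time, its rate of gain for $\tilde g$ is at most that of $\pi\circ\gamma$ for $g^j$. Let $\tau\ge k$ be its exit time from $[-k,k]^d$, with $\tau=R$ if it does not exit.

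Consider the curve that goes straight to $\pi(\gamma(\tau))=\gamma(\tau)/2$ in time $\tau/2$, and then follows $\pi\circ\gamma$ on $[\tau,R]$. Its duration is $R-\tau/2\le1$. By (11), the $\tilde g$-gain of $\gamma$ is at most
$$\frac{\zeta\tau}4+\zeta_j\Big(R-\frac\tau2\Big)\le\zeta_j\Big(R-\frac k4\Big).$$

It remains to make $\tilde g$ continuous. Multiply it by a continuous function of $x$, with values in $[0,1]$, that vanishes on $\partial Y$ and equals $1$ outside a thin neighbourhood of $\partial Y$. Then add the constant $a'=\zeta k/(8R)$. The extra cost is at most $\sigma(a')$ times the volume of that neighbourhood in $RB$, which is arbitrarily small.

Finally rescale $RB$ to $B$, which only lowers the cost. The resulting profile has value at most $\zeta_j(1-k/(4R))+a'$. This is less than $\zeta$ for large $j$. By (12) and (13),
$$I(\zeta-)\le I(\zeta+)+4^d\Delta(a,k)+Ck\,\sigma(\zeta/4).$$
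Let $k\to0$, and then $a\to0$. ∎

### 6.2 Positivity

Assume $\mathsf M<\infty$. By (1) and continuity, $I(\zeta)=0$ for $\zeta\ge\mathbf G$. Now let $\zeta<\mathbf G$. In the continuum, $I(\zeta)>0$ is (2). On the lattice we adapt Kesten's argument with parallel tubes [K].

Applying (1) to $(X_z-b)_+$ shows that the constant for the masses $X_z\wedge b$ tends to $\mathbf G$ as $b\to\infty$. So we may assume $X_z\le b$.

A *bridge* from $x$ to $y$ is an animal containing $x$ and $y$, or a self-avoiding path from $x$ to $y$, that lies in $\{x_1\le z_1\le y_1\}$. Let $F(y,n)$ be the largest mass of a bridge from $0$ to $y$ with $n$ sites, when one exists. Put $\kappa=\sup_{y,n}\mathbb EF(y,n)/n$.

The variable $F(y,n)$ is a convex, $\sqrt n$-Lipschitz function of independent variables in $[0,b]$. Hence $\mathbb P(F\ge\mathbb EF+t)\le e^{-t^2/(2b^2n)}$ [BLM, Theorem 6.10]. By a union bound, with probability tending to one, every bridge in $\ell B$ with $n\le\ell+1$ sites has mass at most $\kappa n+Cb\sqrt{n\log\ell}$.

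Every animal is a bridge. By the Hammersley–Welsh decomposition [HW], a self-avoiding path of length $\ell$ splits into $O(\sqrt\ell)$ bridges or reversed bridges. Thus $G(\ell)\le\kappa\ell+o(\ell)$ with probability tending to one, and so $\kappa\ge\mathbf G$.

Fix $y$, $n$ and $\delta>0$ with $(1-\delta)\mathbb EF(y,n)>\zeta n$. Take $x\in\{1\}\times3n\mathbb Z^{d-1}$ with $|x|\le\delta\ell/2$. Concatenate optimal $n$-site bridges of displacement $y$ starting at $x+j(y+e_1)$, for $0\le j<(1-\delta)\ell/n$. Join the result to $0$ through $\{z_1=0\}$, and prolong it in direction $e_1$. This gives a competitor for $G(\ell)$.

All these bridges depend on disjoint sets of sites. By Hoeffding's inequality, the bridges for a given $x$ have total mass at most $\zeta\ell$ with probability at most $e^{-c\ell}$. There are at least $c\ell^{d-1}$ choices of $x$, for some $c>0$. Hence $I(\zeta)>0$, and Theorem 1 is proved. ∎

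## 7. Last-passage percolation: proof of Theorem 2

In this section $C$ may depend on $U$. Write $\mathbf 1=(1,\dots,1)$.

From its definition, $\Sigma$ is nonincreasing and lower semicontinuous, and
$$\Sigma(p)\le-\log\mathbb P\big(X_0\le\min_ip_i\big). \tag{14}$$
In particular, $\Sigma(p)=\lim_{a\downarrow0}\Sigma(p+a\mathbf 1)$.

Put $\Sigma_\varepsilon(p)=\liminf_L-L^{-d}\log\mathbb P(E_L(p,\varepsilon))$. The proof of Lemma 5(a) gives $\Sigma_\varepsilon\uparrow\Sigma$. In that proof, Lemma 4(a) is replaced by cutting a directed path into subpaths of length at most $r$.

**Step 1: a one-sided lower bound.** Let $u\in C^1(\mathbb R^d)$ be nondecreasing. Let $F_n(u,\varepsilon)$ be the event that
$$T(x,y)\le n\big(u(y/n)-u(x/n)+\varepsilon\big)\quad\text{for all sites }x\le y\text{ in }nU.$$
We claim that
$$\limsup_n-n^{-d}\log\mathbb P(F_n(u,\varepsilon))\le\int_U\Sigma(\nabla u). \tag{15}$$

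Use the construction of Proposition 6 with $U$ in place of $B$, imposing $E_L(\nabla u(x),\delta^2)$ on $\omega^\eta$ in the tile of $x$. Cut a directed path in $nU$ into at most $Cn/(\delta L)$ subpaths of length at most $\delta L$. Each subpath meets at most one tile. Its $\omega^\eta$-mass is at most its increment of $nu(\cdot/n)$, plus $\delta^2L$, plus its length times $o_h(1)$. Here $o_h(1)\to0$ as $h\to0$, by uniform continuity of $\nabla u$ near $U$.

Including the deleted masses, the total error is at most $Cn(\eta+\delta+o_h(1))$. Fix $\eta$ small, and let $h,\delta\to0$. This proves (15).

**Step 2: convexity.** We use lamination, as in the calculus of variations. Let $p',p''\in(0,\infty)^d$ be distinct, with midpoint $p$. Take a 1-periodic $C^1$ function $\psi$ with $|\psi'|\le1/2$, such that each of the values $\pm1/2$ is taken by $\psi'$ on a fraction at least $1/2-\delta$ of the period. Set
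$$w_j(x)=p\cdot x+j^{-1}\psi\big(j(p''-p')\cdot x\big).$$
The gradient of $w_j$ lies on the segment $[p',p'']$, on which $\Sigma$ is bounded by (14).

For $U=[0,1]^d$ and large $j$, we have $F_n(w_j,\varepsilon/2)\subset E_n(p,\varepsilon)$. Apply (15), and let $j\to\infty$, then $\delta\to0$, then $\varepsilon\to0$. This gives
$$\Sigma(p)\le\tfrac12\big(\Sigma(p')+\Sigma(p'')\big).$$
The inequality extends to the boundary of the orthant by adding $a\mathbf 1$ and letting $a\downarrow0$. With lower semicontinuity, this proves part 1.

**Step 3: the upper bound.** Fix $u\in\mathcal M$ and $\kappa>0$. Let $U_h$ be the set of points $x$ with the following properties: $u$ is finite and differentiable at $x$, the cube $x+[-2h,2h]^d$ lies in $U$, and on this cube $u$ is within $\kappa h/8$ of its tangent plane at $x$. Almost every point of $\{u<\infty\}$ lies in $U_h$ for all small $h$.

Fix a shift $z$, and put $\mathcal X=(z+h\mathbb Z^d)\cap U_h$. A monotone function that is close enough to $u$ in measure is within $\kappa h/4$ of the tangent plane at $x$ everywhere on $x+[-h,h]^d$, for each $x\in\mathcal X$. To see this, compare its value at any point with its values at nearby points above and below, chosen where it is close to $u$.

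For sites $y\le y'$ in $n(x+[0,h)^d)$, we have
$$T(y,y')\le T(0,y')-T(0,y-e_1).$$
So if $n$ is large and $u_n$ lies in a small neighbourhood of $u$, then $E_L(\nabla u(x),\kappa)$ holds in a tile of side $L=\lfloor hn\rfloor-1$ inside each of these disjoint cubes. The probability of that neighbourhood therefore decays at rate at least $h^d\sum_{x\in\mathcal X}\Sigma_\kappa(\nabla u(x))$.

Averaging over $z$, and letting $h\to0$ and $\kappa\to0$, gives
$$\sup_{\mathcal O\ni u}\liminf_n-n^{-d}\log\mathbb P(u_n\in\mathcal O)\ge\mathcal I(u), \tag{16}$$
where $\mathcal O$ ranges over open neighbourhoods of $u$. Since $\mathcal M$ is compact, the large deviation upper bound holds for all closed sets.

**Step 4: approximation.** We claim that every $u\in\mathcal M$ is a limit of smooth nondecreasing functions $w_j$ with
$$w_j(0)=0,\qquad\limsup_j\mathcal I(w_j)\le\mathcal I(u),\qquad\limsup_jw_j(v)\le\operatorname{ess\,sup}u.$$

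Take a representative of $u$ bounded by its essential supremum, and put $w(x)=\min(u(x),A|x|)$. Almost everywhere, $\nabla w$ equals $\nabla u$ or $A\mathbf 1$. So $\mathcal I(w)\le\mathcal I(u)+C\,\Sigma(A\mathbf 1)$, and the last term tends to $0$ as $A\to\infty$ by (14).

Extend $w$ to $\mathbb R^d$ by composing it with the coordinatewise projection onto $U$. Let $w^\delta=w*\varphi_\delta$ be a mollification at scale $\delta$, and consider
$$w^\delta(x)-w^\delta(0)+a\mathbf 1\cdot x.$$
We have $0\le w^\delta(0)\le CA\delta$. Since $w$ is monotone, $\nabla w^\delta\ge(\nabla w)*\varphi_\delta$ coordinatewise. At distance more than $\delta$ from $\partial U$, Jensen's inequality therefore gives
$$\Sigma(\nabla w^\delta+a\mathbf 1)\le\Sigma(\nabla w)*\varphi_\delta.$$
Elsewhere in $U$, the left side is at most $\Sigma(a\mathbf 1)<\infty$. The claim follows by letting $\delta\to0$, then $a\to0$, then $A\to\infty$.

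**Step 5: proof of part 2.** Let $V(\zeta)=\inf\{\mathcal I(u):u\le\zeta\}$. It is finite for $\zeta>0$ by (14), and convex by Step 2. So it is continuous on $(0,\infty)$.

The set $\{u\le\zeta\}$ is closed, so Step 3 bounds the lower limit in part 2 from below by $V(\zeta)$. Steps 1 and 4 bound the upper limit from above by $V(\zeta-)=V(\zeta)$.

**Step 6: proof of part 3.** By Step 4, it suffices to prove the lower bound near a smooth nondecreasing $u$ with $u(0)=0$. As in [V2], we pass from a one-sided to a two-sided estimate by changing few weights.

Choose $A\ge\max_i\sup_U\partial_iu$. Since $X_0$ is unbounded, there is $A'$ with $\mathbb P(A\le X_0\le A')>0$. Let $S$ be the set of sites of $nU$ with at most one coordinate not divisible by $\lfloor\varepsilon n\rfloor$. For fixed $\varepsilon$, we have $|S|=O(n)$.

Let $T^0$ denote passage times with the weights on $S$ set to zero, and require $F_n(u,\varepsilon)$ for $T^0$. This event is independent of the weights on $S$. It is at least as likely as $F_n(u,\varepsilon)$ for $T$.

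Next require $X_0\le\varepsilon$, and reveal the other sites $z\in S$ in increasing order of $|z|$.

- If $\max_{i:z_i>0}T(0,z-e_i)<nu(z/n)$, require $X_z\in[A,A']$ and call $z$ *raised*.
- Otherwise, require $X_z\le\varepsilon$.

These requirements have conditional probability at least $e^{-O(n)}$.

Each $z\in S\setminus\{0\}$ has a predecessor $z-e_i$ in $S$. By induction, $T(0,z)\ge nu(z/n)$ on $S$. By monotonicity, $T(0,y)\ge nu(y/n)-dA\varepsilon n$ for every site $y\in nU$.

Conversely, let $z$ be the last raised site on an optimal path to $y$, with $z=0$ if there is none. Then
$$T(0,y)\le nu(z/n)+A'+T^0(z,y)+\varepsilon(|y|+1)\le nu(y/n)+A'+C\varepsilon n.$$

So for small $\varepsilon$ and large $n$, the function $u_n$ is uniformly close to $u$. By (15), this proves the lower bound for open sets. Equality therefore holds in (16), which also shows that $\mathcal I$ is lower semicontinuous. ∎
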